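# Counting in base 2, labelling in base 3: a short proof that quasi-lines and quasi-circles separate the lamplighter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papasoglu proved that the lamplighter group is coarsely separated by a half-quasi-line, by a quasi-line, and by sequences of quasi-intervals and quasi-circles. We give a short, self-contained proof. The lamplighter counts in binary and, during each carry, leaves the ternary digits of the count behind him. Uniform embedding then comes down to the fact that 2 and 3 are coprime.

## 1. The theorem

Let $X$ be the standard Cayley graph of $L=\mathbb Z_2\wr\mathbb Z$, with metric $d$. A vertex is a pair $(A,p)$, where $A\subset\mathbb Z$ is the finite set of lit lamps and $p\in\mathbb Z$ is the cursor. An edge either moves the cursor by $\pm1$ or switches the lamp at the cursor.

We use the definitions of [P2]. Write $Y^{+K}$ for the closed $K$-neighbourhood of $Y$, and $d_Y$ for the path metric of a connected subgraph $Y$.

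- $Y$ has *distortion at most* $h$, for a nondecreasing function $h$, if $d_Y(u,v)\le h(d(u,v))$ for all vertices $u,v\in Y$. If such an $h$ exists, $Y$ is *uniformly embedded*.
- A *half-quasi-line* (respectively *quasi-line*) is a uniformly embedded $Y$ with $(Y,d_Y)$ quasi-isometric to $[0,\infty)$ (respectively $\mathbb R$).
- A *sequence of quasi-circles* (respectively *quasi-intervals*) is a sequence of simple closed curves (respectively simple paths) with a common distortion bound and diameters tending to infinity.
- $Y$ *coarsely separates* $X$ if, for some $K$, two components of $X\setminus Y^{+K}$ contain points arbitrarily far from $Y$. A sequence $(Y_n)$ *coarsely separates* $X$ if, for some $K$ independent of $n$, two components of $X\setminus Y_n^{+K}$ are not contained in $Y_n^{+n}$.

**Theorem (Papasoglu [P2]).** *The graph $X$ is coarsely separated by*

1. *a half-quasi-line;*
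2. *a quasi-line;*
3. *a sequence of quasi-circles, and a sequence of quasi-intervals.*

These are Theorem 3.1, Corollary 3.2 and §3.3 of the arXiv version of [P2]. Part 3 answered a question of Kleiner. The theorem shows that finite presentability cannot be dropped from the geometric characterizations of splittings over two-ended groups [P1] and of virtual surface groups [Bo].

**Previous proof.** The only proof I know of is Papasoglu's. It runs a binary counter in which each increment takes three excursions: one to the negative lamps to copy a block of digits, one to the positive lamps to carry, and one to the negative lamps to erase the copy. Uniform embedding is checked in three cases according to the cursor positions, with subcases comparing the lengths of the carries. The quasi-intervals need a further case analysis of the counter.

**What is new.** I keep Papasoglu's separating set, his binary counter, his idea of marking each increment temporarily, and his use of a mirror image to build circles. The marking and its verification are new.

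- The lamps that a carry passes over serve as scratch space. An increment is therefore a single trip out and back.
- The mark is the count in base 3. If two different trips came close to each other far from the origin, the difference of their numbers would be divisible by large powers of both 2 and 3, and it is too small for that. This one inequality replaces the case analysis.
- Parts 2 and 3 follow by attaching geodesics and using the triangle inequality.

The proof uses no outside results. It also gives an explicit exponential distortion bound, which is the best possible order (§5).

## 2. The walk

The *window* of two vertices $u,v$ is the smallest interval $[a,b]$ containing both cursors and all lamps at which $u$ and $v$ differ. Along any path from $u$ to $v$ the cursor visits the whole window, so

$$b-a\le d(u,v).\tag{1}$$

For $n\ge0$, let $w_n$ be the vertex with cursor at $0$, with the binary digits of $n$ on lamps $1,2,\dots$ (least significant first), and with all other lamps off. For $n\ge1$, let $2^{k_n-1}$ be the largest power of 2 dividing $n$. To pass from $w_{n-1}$ to $w_n$, one switches lamp $k_n$ on and lamps $1,\dots,k_n-1$ off.

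The *tag* of $n$ is a sequence of bits $\tau_n(0),\tau_n(1),\dots$. It consists of a $1$ followed by the ternary digits of $n$, least significant first and padded with zeros, where $0,1,2$ are written as $00,01,10$. Thus $\tau_n(0),\dots,\tau_n(2q)$ determine $n$ modulo $3^q$.

The *trip* $P_n$ is the following path from $w_{n-1}$ to $w_n$.

> For $i=0,\dots,k_n-1$, set lamp $i$ to $\tau_n(i)$ and step right. Switch lamp $k_n$ on. Walk back to $0$, turning off lamps $k_n-1,\dots,0$ on the way.

A lamp that is already in the required state is left alone. For example, $8$ is $22$ in base 3, so $\tau_8=1\,10\,10\,00\dots$. On lamps $0,\dots,4$, with the cursor underlined, $P_8$ is

$$\underline{0}1110\ \rightsquigarrow\ 1101\underline{0}\ \to\ 1101\underline{1}\ \rightsquigarrow\ \underline{0}0001 .$$

The trip $P_n$ has length at most $4k_n+1$. At a vertex of $P_n$ with cursor $p$, we have $0\le p\le k_n$ and the following two properties.

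- **(L)** Lamps $0,\dots,p-1$ show the beginning of the tag of $n$.
- **(R)** The lamps to the right of $p$ are those of $w_{n'}$, where $n'=n-1$ on the way out and $n'=n$ on the way back. The vertex is at most $2p+1$ steps from $w_{n'}$ along $P_n$.

Let $\gamma_0,\gamma_1,\dots$ be the successive vertices of the infinite walk $\gamma=P_1P_2P_3\cdots$. Put

$$h(M)=(12M+10)\,2^{3M+2}.$$

**Lemma.** *For all $i,j$ we have $|i-j|\le h(d(\gamma_i,\gamma_j))$.*

*Proof.* Let the times $i\le j$ belong to trips $P_m$ and $P_n$, with $m\le n$. Put $M=d(\gamma_i,\gamma_j)$ and let $[a,b]$ be the window of $\gamma_i,\gamma_j$. By (1), $0\le a\le b\le a+M$.

If $m=n$, the cursor turns at most once between times $i$ and $j$, and only at a lamp where $\gamma_i$ and $\gamma_j$ differ. So it stays in $[a,b]$, making at most $2M$ moves and $2M+1$ switches. Hence $j-i\le4M+1$.

Let $m<n$. The lamps of $w_s$ to the right of $b$ spell the number $\lfloor s/2^b\rfloor$. So (R) gives $m'\in\{m-1,m\}$ and $n'\in\{n-1,n\}$ with

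$$\lfloor m'/2^b\rfloor=\lfloor n'/2^b\rfloor .\tag{2}$$

In particular $n-m\le 2^b$.

Suppose that $a\ge 2M+3$. Both cursors are at least $a$, so $k_m,k_n\ge a$, and $2^{a-1}$ divides $n-m$. By (L), the two tags agree in positions $0,\dots,2M+2$, so $3^{M+1}$ also divides $n-m$. Hence

$$n-m\ \ge\ 2^{a-1}3^{M+1}\ >\ 2^{a+M}\ \ge\ 2^b,$$

a contradiction. Therefore $a\le 2M+2$ and $b\le 3M+2$.

By (2), the interval $(m',n']$ contains no multiple of $2^b$. So there are at most $2^b-1$ trips from $w_{m'}$ to $w_{n'}$, each of length at most $4b+1$. By (R), $\gamma_i$ and $\gamma_j$ are within $2b+1$ steps of $w_{m'}$ and $w_{n'}$ respectively. Thus $j-i\le(4b+2)2^b\le h(M)$. ∎

## 3. The half-quasi-line

Let $N$ be the subgraph traced by $\gamma$. Since $d_N(\gamma_i,\gamma_j)\le|i-j|$, the Lemma shows that $N$ has distortion at most $h$. Applying the Lemma to each edge of a shortest path in $N$ gives

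$$|i-j|\le h(1)\,d_N(\gamma_i,\gamma_j)+h(0).$$

So $i\mapsto\gamma_i$ is a quasi-isometry from $\mathbb N$ to $(N,d_N)$, and $N$ is a half-quasi-line.

Every tag begins with $1$, so *every vertex of $N$ has its cursor at $0$ or has lamp $0$ lit*. By (1),

$$d\big((A,p),N\big)\ge|p|\qquad\text{whenever }0\notin A.\tag{3}$$

Put $x_r=(\{1\},r)$ for $r\in\mathbb Z$, so that $d(x_r,N)\ge|r|$. Every edge leaving the set

$$\{(A,p): A\subset[1,\infty),\ p\ge1\}$$

ends at some $w_n$. For $r>0$, this set contains $x_r$ but not $x_{-r}$. Hence, for every $K\ge 0$, the rays $(x_r)_{r>K}$ and $(x_{-r})_{r>K}$ lie in different components of $X\setminus N^{+K}$. Both go arbitrarily far from $N$. This proves part 1. ∎

## 4. Lines, circles and intervals

Call a path *straight* if the cursor moves in one direction and no lamp is switched. Straight paths are geodesics.

Suppose a straight path starts at $w_n=(A,0)$, and one of its vertices $(A,p)$ is at distance $M$ from a vertex $v\in N$. By (3), $|p|\le M$, so $d(w_n,v)\le2M$. By the Lemma, the route from $(A,p)$ straight to $w_n$ and then along $\gamma$ to $v$ has length at most

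$$H(M):=M+h(2M).\tag{4}$$

### The quasi-line

Extend $\gamma$ by the straight ray $\gamma_i=(\emptyset,i)$, $i\le0$. By (4), the Lemma holds for all $i,j\in\mathbb Z$ with $H$ in place of $h$. As in §3, the extended walk therefore traces a quasi-line.

This quasi-line contains $N$. The vertex $x_r$ differs from every new vertex at lamp $1$, so it is at distance at least $|r|-1$ from the quasi-line. The same two rays now prove part 2. ∎

### The quasi-circles and quasi-intervals

Fix $r\ge2$ and put $J=\{1,\dots,2r-1\}$. The first $2^{2r-1}-1$ trips run from $(\emptyset,0)$ to $(J,0)$. They visit every $(A,0)$ with $A\subset J$, and they never reach position $2r$.

Erase the loops of this finite walk: starting at its first vertex, always leave a vertex by the edge used at the last visit to it. This gives a simple path $Q$ with the same endpoints. Erasing loops only shortens routes, so the Lemma and (4) hold along $Q$. Two visits to a vertex are at most $h(0)=40$ steps apart, so the finite walk lies in $Q^{+40}$.

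The reflection $i\mapsto 2r-i$ of lamps and cursor is an automorphism of $X$. Let $Q'$ be the image of $Q$. For $A=\emptyset$ and $A=J$, let $S_A$ be the straight path from $(A,0)$ to $(A,2r)$. Define

$$I=Q\cup S_\emptyset\cup Q',\qquad C=I\cup S_J .$$

Thus $C$ is a quadrilateral and $I$ consists of three of its sides. Both have diameter at least $2r$.

**Simplicity and distortion.** Opposite sides of $C$ are at distance at least $r$, by (1):

- For vertices of $S_\emptyset$ and $S_J$, the window contains $J$.
- For $u\in Q$ and $v\in Q'$, either $u$ has its cursor at $0$, or lamp $0$ is lit in $u$ and off in $v$. So the window contains $0$, and by symmetry it contains $2r$.

By (3) and symmetry, adjacent sides meet only at their common corner. So $C$ is a simple closed curve and $I$ is a simple path.

Take two vertices of $C$ at distance $M$. If they lie on the same side or on adjacent sides, they are joined within those sides by a path of length at most $H(M)$, by the Lemma, (4) and symmetry. If they lie on opposite sides, then $M\ge r$, and the whole of $C$ has length at most

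$$8r\cdot4^r+4r\le h(r)\le H(M).$$

So $C$ and $I$ have distortion at most $H$, independently of $r$.

**Separation.** Every edge leaving the set $\{(A,p):A\subset J,\ p\in J\}$ ends at a vertex $(A,0)$ or $(A,2r)$ with $A\subset J$, and these vertices lie in $I^{+40}$. The set contains $x_r$ but not $x_{-r}$. So every path from $x_r$ to $x_{-r}$ meets $I^{+40}$.

Both $x_r$ and $x_{-r}$ are at distance at least $r-1$ from $C$. Indeed, to reach $Q$, $Q'$, $S_\emptyset$ or $S_J$ from either of them, the cursor must visit $0$, $2r$, $1$ or $2r-1$ respectively.

Let $C_n$ and $I_n$ be the curves $C$ and $I$ for $r=n+42$. They satisfy part 3 with $K=40$. ∎

## 5. Remarks

Neither remark is used in the proof.

**Exponential distortion is necessary.** Bensaid, Genevois and Tessera [BGT, Theorem 1.4] prove that every coarsely separating family of subsets of $X$ has exponential growth, measured in balls of $X$. A ball of radius $M$ centred at a vertex of a simple curve of distortion at most $g$ contains at most $2g(M)+1$ vertices of the curve. So $H$ cannot be replaced by a subexponential function, whatever curves are used.

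**The consequence for splittings.** For completeness, here is the standard reason why $L$ does not split over a finite or two-ended subgroup $E$. Since $L$ is solvable, it has no nonabelian free subgroup. So a splitting would be either an amalgam with $E$ of index 2 in both factors or an ascending HNN extension of $E$. Both are finitely presented, and $L$ is not [Ba]. By Stallings' theorem [St], it follows also that $L$ is one-ended.

## References

[Ba] G. Baumslag, *Wreath products and finitely presented groups*, Math. Z. 75 (1961), 22–28.

[BGT] O. Bensaid, A. Genevois and R. Tessera, *Coarse separation and large-scale geometry of wreath products*, arXiv:2401.18025.

[Bo] B. H. Bowditch, *Planar groups and the Seifert conjecture*, J. Reine Angew. Math. 576 (2004), 11–62.

[P1] P. Papasoglu, *Quasi-isometry invariance of group splittings*, Ann. of Math. 161 (2005), 759–830.

[P2] P. Papasoglu, *Splittings and the asymptotic topology of the lamplighter group*, Trans. Amer. Math. Soc. 364 (2012), 3861–3873; arXiv:0911.0186.

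[St] J. Stallings, *Group Theory and Three-Dimensional Manifolds*, Yale University Press, 1971.
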